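\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Liouville theorem and turnpike estimates for the Kuramoto MFG at every interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cesaroni and Cirant proved that, for large interaction parameter $\kappa$, the undiscounted Kuramoto Mean Field Game has a unique self-organizing equilibrium up to translation, and that it is locally stable among even solutions. We treat the whole supercritical range $\kappa>2$, with no symmetry assumption. We prove that the equilibrium is unique among all solutions defined for $t\in\R$ whose order parameter stays in an open half-plane bounded by a line through the origin. We also prove an exponential turnpike estimate and identify its optimal rate. The turnpike is a wave that rotates at a speed fixed by a conserved momentum, and it is stationary when the momentum vanishes. For equilibria that minimize the potential of the game, the estimate holds for arbitrary data. For $\kappa\le2$, every solution satisfies an explicit turnpike estimate around the incoherent state.
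\medskip

\noindent{\footnotesize\textbf{AMS-Subject Classification}. 35Q89, 49N80, 35B53, 35B40}
\end{abstract}

\section{Introduction}

In the Kuramoto model, noisy oscillators synchronize once their mutual attraction exceeds a critical strength. In its Mean Field Game (MFG) version, due to Yin, Mehta, Meyn and Shanbhag \cite{YMMS} and to Carmona, Cormier and Soner \cite{CCS}, each oscillator steers its own phase $dX_t=\alpha_tdt+\sqrt2\,dB_t$ on $\T=\R/2\pi\mathbb Z$. It pays $\frac12\alpha_t^2$ for the control, and $\kappa\int_\T(1-\cos(X_t-y))m(t,y)dy$ for its misalignment with the population, whose density is $m$. Without discount, Nash equilibria are described by
\begin{equation}\label{mfg}
\begin{cases}
-u_t-u_{xx}+\frac12u_x^2=-\kappa\int_\T\cos(x-y)\,m(t,y)\,dy,\\
m_t-m_{xx}-(mu_x)_x=0,\qquad m>0,\quad\int_\T m\,dx=1.
\end{cases}
\end{equation}
Here $\kappa>0$, solutions are classical, and $u$ is considered up to an additive constant. The \emph{order parameter} and the \emph{momentum} of a solution are
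\[
Z(t)=\int_\T e^{ix}m(t,x)\,dx,\qquad P=-\int_\T u_x\,m\,dx .
\]
The system is invariant under translations in $x$, and $P$ does not depend on $t$.

\begin{definition}\upshape
A solution is \emph{entire} if it is defined for all $t\in\R$. It is a \emph{rotating wave} of speed $c$ if $u_x$ and $m$ are functions of $x-ct$, and it is \emph{stationary} if this holds with $c=0$. The \emph{incoherent} solution is $(0,\frac1{2\pi})$. The other stationary solutions are \emph{self-organizing}.
\end{definition}

Cesaroni and Cirant \cite{CC} obtained two results for $\kappa$ sufficiently large. First, self-organizing solutions are the translates of a single pair $(\bar u,\bar m)$. Second, even solutions on $(0,T)$ with $m\le C\kappa^{1/4}\bar m$, for a specific $C$, are exponentially close to $(\bar u,\bar m)$ away from $t=0,T$, with a rate of order $\kappa^{1/4}$. They left open the behavior of solutions that are not even, and suggested studying orbital stability.

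For the discounted game, Munoz \cite{Mu} has since proved uniqueness of the stationary self-organizing equilibrium for all supercritical $\kappa$, and he expects his method to extend to the ergodic problem. H\"ofer \cite{Ho} proved that limit points of discounted equilibria are stationary, and that all equilibria become incoherent in the subcritical regime. His Lyapunov functional is constant when the discount vanishes. Cirant and De Bernardi \cite{CD} proved a local turnpike property, for local couplings, at equilibria with strictly positive second variation. Here translation invariance rules out strict positivity. The global theory of \cite{CLLP,CP} requires monotone or mildly nonmonotone couplings.

\medskip
Our first result extends the uniqueness theorem of \cite{CC} to all supercritical $\kappa$, and from stationary to entire solutions.

\begin{theorem}[Liouville theorem]\label{liouville}
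Let $\kappa>2$. There is exactly one self-organizing solution whose order parameter is a positive real number $\bar r$. Its profile $(\bar u,\bar m)$ is even. If an entire solution of \eqref{mfg} satisfies, for some $\theta_0$,
\[
Z(t)\neq0\quad\text{and}\quad\re\big(e^{-i\theta_0}Z(t)\big)\ge0\qquad\text{for all }t\in\R,
\]
then it is stationary and is a translate of $(\bar u,\bar m)$.
\end{theorem}

In particular, for every other entire solution the convex hull of $Z(\R)$ contains the origin.

The second result concerns long time stability, and needs three objects. The equilibrium belongs to a smooth family of rotating waves with profiles $(\bar u_c,\bar m_c)$, $|c|\le c_0$ (Proposition \ref{waves}). The linearized system determines a number $\omega_\kappa>0$ (Proposition \ref{spectrum}), which satisfies
\begin{equation}\label{asym}
\omega_\kappa\sim\sqrt{\kappa-2}\quad\text{as }\kappa\downarrow2,\qquad\omega_\kappa\sim2\sqrt\kappa\quad\text{as }\kappa\to\infty .
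\end{equation}
Finally, given a smooth positive probability density $m_0$ and a smooth $u_T$, the potential of the game is
\begin{equation}\label{pot}
\int_0^T\Big(\int_\T\frac{\alpha^2}2m\,dx-\frac\kappa2|Z|^2\Big)dt+\int_\T u_T\,m(T)\,dx,\qquad m_t-m_{xx}+(\alpha m)_x=0,\quad m(0)=m_0 .
\end{equation}
It has a minimizer, and every minimizer has $\alpha=-u_x$, where $(u,m)$ solves \eqref{mfg} with $u(T)=u_T$; see \cite[Section 3.1]{BC}.

\begin{theorem}[Turnpike]\label{turnpike}
Let $\kappa>2$, $0<\omega<\omega_\kappa$, $\delta>0$ and $k\ge0$. There are positive constants $\eps_0=\eps_0(\kappa,\omega)$ and $C=C(\kappa,\omega,\delta,k)$ with the following property. Let $(u,m)$ solve \eqref{mfg} on $(0,T)$, $T\ge2$, and assume one of the following:
\begin{enumerate}
\item[(a)] $\re(e^{-i\theta_0}Z(t))\ge\delta$ for some $\theta_0$ and all $t$;
\item[(b)] $\min_\theta\|m(t)-\bar m(\cdot-\theta)\|_{L^1}\le\eps_0$ for all $t$;
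\item[(c)] $(m,-u_x)$ minimizes \eqref{pot}, for some $m_0$ and $u_T$.
\end{enumerate}
Then there are $\theta$ and $c$ such that, for $1\le t\le T-1$,
\begin{equation}\label{main}
\|m(t)-\bar m_c(\cdot-\theta-ct)\|_{C^k}+\|u_x(t)-\bar u_c'(\cdot-\theta-ct)\|_{C^k}\le C\big(e^{-\omega t}+e^{-\omega(T-t)}\big).
\end{equation}
If $P=0$, then $c=0$. In cases (a) and (c), $|c|\le C/T$.
\end{theorem}

The momentum vanishes if the solution is even, and also if there is no terminal cost. In both situations a single stationary equilibrium is selected. Case (b) is orbital stability. Case (c) shows that for all smooth data some equilibrium satisfies \eqref{main}, with a constant independent of the data.

Since $1-\bar r=O(\kappa^{-1/2})$ by \cite{CC}, the hypothesis $m\le C\kappa^{1/4}\bar m$ forces $\re Z\ge1-O(\kappa^{-1/4})$, so it is a special case of (a). The estimate of \cite{CC} holds up to $t=0,T$, with a constant proportional to the deviation at those times. Ours is an interior estimate with a universal constant.

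The rate, the rotation and the presence of a hypothesis in Theorem \ref{turnpike} are all necessary.

\begin{theorem}[Sharpness]\label{sharp}
Let $\kappa>2$.
\begin{enumerate}
\item[(i)] There is a solution on $(0,\infty)$ with $P=0$ such that $(u_x,m)$ converges to $(\bar u',\bar m)$, while its uniform distance from the set of translates of $(\bar u',\bar m)$ is at least $C^{-1}e^{-\omega_\kappa t}$. Hence Theorem \ref{turnpike} is false for every $\omega>\omega_\kappa$.
\item[(ii)] For all large $T$ there is a solution on $(0,T)$ with $m\le2\bar m$ and $\re Z\ge\bar r/2$ for which that distance is at least $1/(CT)$ at all times.
\item[(iii)] There are even, time-periodic entire solutions whose order parameter is real and changes sign.
\end{enumerate}
\end{theorem}

By (ii), the stability theorem of \cite{CC} becomes false if evenness is simply dropped. By (iii), the condition $Z\ne0$ is needed in Theorem \ref{liouville}, and some solutions approach no rotating wave at all. Periodic solutions of other nonmonotone MFG were found by bifurcation in \cite{Ci,CN}.

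In the remaining range of $\kappa$ no hypothesis is needed. For the linearization at the incoherent state see \cite{YMMS,Ka}.

\begin{theorem}\label{sub}
Let $\kappa\le2$. Every solution of \eqref{mfg} on $(0,T)$ satisfies
\[
\int_\T m(t)\log\big(2\pi m(t)\big)dx\le h(t)+h(T-t),\qquad h(t)=\frac{9(2-\kappa)}{2\sinh^2\big(\frac t2\sqrt{2-\kappa}\big)},
\]
where $h(t)=18/t^2$ if $\kappa=2$. In particular, the incoherent solution is the only entire solution.
\end{theorem}

We do not treat the endpoint $\omega=\omega_\kappa$, and we have no formula for $\theta$ in terms of the data.

\medskip
Section \ref{sstat} deals with stationary solutions and rotating waves. Section \ref{slocal} proves the turnpike estimate near the equilibria. This is used in Section \ref{sliou} to prove Theorem \ref{liouville}. Theorems \ref{turnpike} and \ref{sharp} are proved in Section \ref{sturn}, and Theorem \ref{sub} in Section \ref{ssub}. The appendix contains the a priori estimates.

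\section{Ergodic equilibria and rotating waves}\label{sstat}

We use the Hopf--Cole variables $\varphi=e^{-u/2}$ and $\psi=me^{u/2}$, as in \cite{Gu}. System \eqref{mfg} is equivalent to
\begin{equation}\label{hc}
-\varphi_t=\varphi_{xx}+W\varphi,\qquad\psi_t=\psi_{xx}+W\psi,\qquad W=\frac\kappa2\re\big(Z(t)e^{-ix}\big),\qquad m=\varphi\psi,
\end{equation}
with $\varphi,\psi>0$ and $\int\varphi\psi=1$. Define the velocity and the flux by
\[
v=\big(\log(\varphi/\psi)\big)_x=-u_x-m_x/m,\qquad j=mv=\varphi_x\psi-\varphi\psi_x .
\]
From \eqref{hc} we get $j_t=-m_{xxx}+4(\varphi_x\psi_x)_x-2W_xm$. Since $\int W_xm=0$, the momentum $P=\int j$ is conserved. Since $4\varphi_x\psi_x=m_x^2/m-mv^2$, we also have
\begin{equation}\label{euler}
m_t+(mv)_x=0,\qquad m(v_t+vv_x)=-\big(m(\log m)_{xx}\big)_x-2W_xm,\qquad\int_\T v\,dx=0 .
\end{equation}

For $q\ge0$, let $\mu(q)$ be the largest eigenvalue of $\partial_{xx}+q\cos x$ on $\T$. Let $w_q$ be its positive, even, $L^2$-normalized eigenfunction, and set
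\[
R(q)=\int_\T w_q^2\cos x\,dx=\mu'(q).
\]
The function $\mu$ is convex and analytic, and $\mu(q)=\frac12q^2-\frac7{32}q^4+O(q^6)$ by \cite[28.6.1]{DLMF}. A stationary solution has $m\propto e^{-u}$, and after a translation $Z\ge0$. By \eqref{hc}, $\sqrt m=w_q$ with $q=\kappa Z/2$. So stationary solutions correspond, up to translation, to the roots $q\ge0$ of $R(q)=2q/\kappa$.

\begin{proposition}\label{fourier}
For every $q>0$ we have $qR'(q)<R(q)$.
\end{proposition}

\begin{proof}
The normalized Fourier coefficients $a_n=a_{-n}$ of $w_q$ maximize $\sum_{\mathbb Z}(qa_na_{n+1}-n^2a_n^2)$ under the constraint $\sum a_n^2=1$. So does $(|a_n|)$, hence $a_n\ge0$ by simplicity of $\mu$. The relation $(n^2+\mu)a_n=\frac q2(a_{n-1}+a_{n+1})$ then gives $a_n>0$. With $\rho_n=a_{n+1}/a_n$ it reads
\begin{equation}\label{rec}
n^2+\mu=\frac q2\Big(\rho_n+\frac1{\rho_{n-1}}\Big).
\end{equation}
Thus $\rho_{n+1}-\rho_n>1/\rho_{n-1}-1/\rho_n$ for $n\ge0$. If $\rho_n\ge\rho_{n-1}$ for some $n\ge0$, the sequence increases from there on, and tends to infinity by \eqref{rec}. This contradicts $\sum a_n^2=1$. As $\rho_{-n-1}=1/\rho_n$, we conclude that $\rho_n$ is strictly decreasing on $\mathbb Z$.

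Put $p_n=a_na_{n+1}$, $b_n=q\,\partial_q\log a_n$ and $z_n=b_{n+1}-b_n$. Then $R=\sum p_n=\sum\rho_na_n^2$, and $p_nz_n$ is summable. Differentiate \eqref{rec} in $q$ and multiply by $2a_n^2$:
\begin{equation}\label{drec}
2Ra_n^2=p_n(1+z_n)+p_{n-1}(1-z_{n-1}).
\end{equation}
Summing over $n>k$ gives
\[
p_k(1-z_k)=2\sum_{n>k}(R-\rho_n)a_n^2>0,
\]
because $R$ is the average of the decreasing sequence $\rho_n$ with weights $a_n^2$. Since $z_{-k-1}=-z_k$, it follows that $|z_k|<1$ for all $k$.

Now multiply \eqref{drec} by $b_n$ and sum. As $\sum a_n^2b_n=0$, we get $\sum p_n(b_n+b_{n+1})=\sum p_nz_n^2$. The left side is $qR'$, and the right side is less than $\sum p_n=R$.
\end{proof}

Hence $R(q)/q$ decreases strictly from $1$ to $0$. For $\kappa>2$ the equation $R(q)=2q/\kappa$ has exactly one positive root $\bar q=\kappa\bar r/2$, and
\begin{equation}\label{nondeg}
\tfrac\kappa2R'(\bar q)<1 .
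\end{equation}
This proves the first assertion of Theorem \ref{liouville}, which is the ergodic counterpart of the uniqueness result in \cite{Mu}. We assume $\kappa>2$ until Section \ref{ssub}.

Write $\langle f,g\rangle=\int fg\,\bar m$, and let $L^2_0$ be the space of $f\in L^2(\bar m)$ with $\langle f,1\rangle=0$. On $L^2_0$ define
\[
Af=-f''+\bar u'f',\qquad\Pi f=\langle f,e_1\rangle e_1+\langle f,e_2\rangle e_2,\qquad S=A^2-\kappa A^{1/2}\Pi A^{1/2},
\]
where $e_1=\cos x-\bar r$ and $e_2=\sin x$. The operator $A$ is positive and self-adjoint with compact resolvent, and $S$ is a symmetric rank two perturbation of $A^2$.

\begin{proposition}\label{spectrum}
We have $S\ge0$, and $\ker S$ is spanned by $A^{-1/2}\bar u'$. If $\omega_\kappa^2$ denotes the least positive eigenvalue of $S$, then \eqref{asym} holds.
\end{proposition}

\begin{proof}
Differentiating the eigenvalue equation in $q$ gives $A(\partial_q\log w_q)=e_1$ at $q=\bar q$. So $\kappa\langle e_1,A^{-1}e_1\rangle=\frac\kappa2R'(\bar q)<1$. Differentiating the Hamilton--Jacobi equation in $x$ gives $A\bar u'=\kappa\bar re_2$. Since $\langle e_2,\bar u'\rangle=-\int\bar m'\sin x=\bar r$, we get $\kappa\langle e_2,A^{-1}e_2\rangle=1$. The operator $S$ preserves parity. With $i=1$ for even $f$ and $i=2$ for odd $f$,
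\[
\langle Sf,f\rangle=\langle Af,Af\rangle-\kappa\langle Af,A^{-1/2}e_i\rangle^2 .
\]
The first assertion follows from the Cauchy--Schwarz inequality and its equality case.

Let $\kappa\downarrow2$. Then $\bar q\to0$ and the least eigenvalue of $A^2$ tends to $1$. Below it, $S$ has at most one eigenvalue of each parity. The odd one is $0$. The even one is the root $\lambda$ of $\kappa\langle e_1,A(A^2-\lambda)^{-1}e_1\rangle=1$. For $\lambda\to0$ the left side is $\frac\kappa2R'(\bar q)+(1+o(1))\lambda$, and the expansion of $\mu$ gives $\frac\kappa2R'(\bar q)=1-(1+o(1))(\kappa-2)$. Hence $\lambda\sim\kappa-2$.

Let $\kappa\to\infty$, so that $\bar q\to\infty$. By the harmonic approximation \cite[28.8.1]{DLMF}, $\mu(q)\sim q$, hence $\bar r=\mu'(\bar q)\to1$. Moreover the $n$-th eigenvalue of $A$ is asymptotic to $n\sqrt{2\bar q}\sim n\sqrt\kappa$, with an eigenfunction of parity $(-1)^n$. On even functions $S-A^2$ has norm $\kappa\int\bar m\sin^2x=o(\kappa)$, so the least even eigenvalue of $S$ is $(4+o(1))\kappa$. On odd functions the norm is at most $\kappa$, so the second odd eigenvalue is at least $(8-o(1))\kappa$.
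\end{proof}

\begin{proposition}\label{waves}
There is a smooth family $(\bar u_c,\bar m_c)$, $|c|\le c_0$, of profiles of rotating waves of speed $c$, equal to $(\bar u,\bar m)$ at $c=0$, with $\int e^{ix}\bar m_c>0$. Their momentum is
\[
P_c=c\Big(1-\frac{4\pi^2}{\int_\T\bar m_c^{-1}dx}\Big),
\]
and $c\mapsto P_c$ is a diffeomorphism onto a neighborhood of $0$.
\end{proposition}

\begin{proof}
Let $f>0$ be the principal eigenfunction of $f''+cf'+qf\cos x=\mu f$, normalized by $\int f(x)f(-x)dx=1$. It depends smoothly on $(q,c)$. The pair $\psi=e^{\mu t}f(x-ct)$, $\varphi=e^{-\mu t}f(ct-x)$ solves \eqref{hc} provided that $\int f(x)f(-x)\cos x\,dx=2q/\kappa$. By \eqref{nondeg} and the implicit function theorem, this equation determines $q=q(c)$ near $(\bar q,0)$.

By \eqref{euler}, $j=cm+J$ for a constant $J$, and $0=\int v=2\pi c+J\int\bar m_c^{-1}$. This gives the formula for $P_c=c+2\pi J$. Since $\bar m$ is not constant, $\int\bar m^{-1}>4\pi^2$, so $\partial_cP_c>0$ at $c=0$.
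\end{proof}

\section{Orbital stability of the self-organizing solution}\label{slocal}

The \emph{state} of a solution at time $t$ is
\[
U(t)=\Big(\frac{\varphi(t)}{\int\varphi(t)},\frac{\psi(t)}{\int\psi(t)}\Big)\in X:=L^2(\T)^2 .
\]
Norms and distances of states are those of $X$. A state $U=(U^1,U^2)$ determines $m=U^1U^2/\int U^1U^2$ and $u_x=-2U^1_x/U^1$, hence also $Z$, $W$, $j$ and $P$. System \eqref{hc} becomes
\begin{equation}\label{ode}
U'=M_0U+N(U),\qquad M_0U=(-U^1_{xx},U^2_{xx}),
\end{equation}
where
\[
N(U)=\Big(-\big(W-\textstyle\int WU^1\big)U^1,\ \big(W-\int WU^2\big)U^2\Big).
\]
The map $N$ is smooth from $\{U\in X:\int U^1U^2>0\}$ to $X$. We write $\tau_\theta f=f(\cdot-\theta)$, we let $\bar U_c$ be the state of $(\bar u_c,\bar m_c)$, and we put
\[
\Gamma_c=\{\tau_\theta\bar U_c:\theta\in\T\},\qquad\bar U=\bar U_0,\qquad\Gamma=\Gamma_0 .
\]
The following lemma is proved in the appendix.

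\begin{lemma}\label{apriori}
\begin{enumerate}
\item[(i)] There is a convex, translation invariant set $\cB$ of pairs of positive functions, compact in $C^\infty(\T)^2$ and depending only on $\kappa$, such that every solution on $(0,T)$ has $U(t)\in\cB$ for $1\le t\le T-1$.
\item[(ii)] A sequence of solutions on intervals exhausting $\R$, normalized by $u(0,0)=0$, has a subsequence that converges locally smoothly to an entire solution.
\item[(iii)] Let $f,g$ be positive solutions of $f_t=f_{xx}+Vf$ on $[s,t]\times\T$, with $|V|\le\kappa/2$ and $t-s\ge1$. Then $\osc_x\log(f/g)(t)\le Ce^{-\gamma(t-s)}$, where $C,\gamma>0$ depend only on $\kappa$.
\end{enumerate}
\end{lemma}

Let $X_0\subset X$ consist of the pairs whose components have zero integral, and let $M=M_0+DN(\bar U)$, acting on $X_0$. We first rewrite the linearized equation $Y'=MY$. The symmetry behind this computation is also used in \cite{CD}.

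Write $\bar U=(\bar\psi,\bar\psi)$, so that $\bar\psi\propto\sqrt{\bar m}$. For $Y\in X_0$, let $a,b$ be the orthogonal projections of $Y^1/\bar\psi$, $Y^2/\bar\psi$ onto $L^2_0$, and set $\sigma=a+b$, $\eta=a-b$. The map $Y\mapsto(\sigma,\eta)$ is an isomorphism of $X_0$ onto $(L^2_0)^2$. The variation of $m$ is $\bar m\sigma$, and that of $W$ is $\frac\kappa2\Pi\sigma$ plus a constant. So $Y'=MY$ reads $a'=Aa-\frac\kappa2\Pi\sigma$, $b'=-Ab+\frac\kappa2\Pi\sigma$, that is,
\begin{equation}\label{lin}
\sigma'=A\eta,\qquad\eta'=(A-\kappa\Pi)\sigma .
\end{equation}
From $P(U)=2\int U^1_xU^2/\int U^1U^2$ we get $DP(\bar U)Y=\langle\bar u',\eta\rangle$.

\begin{lemma}\label{linliou}
Let $Y\in C(\R;X_0)$ be a weak solution of $Y'=MY$ with $DP(\bar U)Y\equiv0$ and $\|Y(t)\|\le Ce^{\omega|t|}$, where $\omega<\omega_\kappa$. Then $Y$ is a constant multiple of $\partial_x\bar U$.
\end{lemma}

\begin{proof}
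Let $Sf=\lambda^2f$ with $\lambda\ge\omega_\kappa$. By \eqref{lin}, $g(t)=\langle\sigma(t),A^{-1/2}f\rangle$ solves $g''=\lambda^2g$, so $g=0$ by the growth bound. Proposition \ref{spectrum} gives $\sigma=\xi(t)\bar u'$ for a scalar function $\xi$, and then $\eta=\xi'A^{-1}\bar u'$. The condition $\langle\bar u',\eta\rangle=0$ forces $\xi'=0$. Hence $a=b=\xi\bar u'/2$, which corresponds to $Y=-\xi\,\partial_x\bar U$.
\end{proof}

We pass to the nonlinear problem by a blow-up argument of the kind used by Simon \cite{Si}. The result is analogous to Saint-Venant's principle in the form given by Mielke \cite{Mi}.

\begin{proposition}\label{local}
Let $0<\omega<\omega_\kappa$. There are $\eps,C>0$ with the following property. Suppose that a solution has $U(t)\in\cB$ and $\dist(U(t),\Gamma)\le\eps$ for all $t$ in a closed interval $I$. Then $P=P_c$ for a unique $|c|\le c_0$, and for some $\theta$
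\[
\|U(t)-\tau_{\theta+ct}\bar U_c\|\le Ce^{-\omega\dist(t,\partial I)}\qquad\text{for all }t\in I.
\]
The right side is zero if $I=\R$.
\end{proposition}

\begin{proof}
We may assume that $I$ is bounded, since the general case follows by exhaustion. The momentum is continuous on $\cB$ and vanishes on $\Gamma$. So $c$ is well defined for small $\eps$, and $c\to0$ as $\eps\to0$. Put $d(t)=\dist(U(t),\Gamma_c)$.

\emph{Step 1: the phase.} Let $\vartheta(t)$ be a continuous argument of $Z(t)$. Then $\vartheta'=\Omega(U)$, where $\Omega=\re(Z^{-1}\int e^{ix}j\,dx)$. Near $\Gamma$, both $Z/|Z|$ and $\Omega$ are Lipschitz on $\cB$ for the norm of $X$. For $\Omega$ one integrates by parts and uses the $C^1$ bound in $\cB$. At $\tau_\theta\bar U_c$ these functions equal $e^{i\theta}$ and $c$. Comparing $U(t)$ with a nearest point of $\Gamma_c$, we obtain
\begin{equation}\label{phase}
\|U(t)-\tau_{\vartheta(t)}\bar U_c\|+|\vartheta'(t)-c|\le Cd(t).
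\end{equation}

\emph{Step 2.} We claim that, for $\eps$ small and $L$ large,
\begin{equation}\label{three}
d(t)\le\tfrac12\max_{|s|\le L}e^{-\omega|s|}d(t+s)\qquad\text{whenever }[t-L,t+L]\subset I .
\end{equation}
Otherwise there are solutions $U_n$ on $[-n,n]$, with values in $\cB$ and within $1/n$ of $\Gamma$, such that $d_n(s)<2e^{\omega|s|}d_n(0)$ for $|s|\le n$. Their speeds $c_n$ and the positive numbers $d_n(0)$ tend to $0$. After a translation in $x$, the point $\bar U_{c_n}$ is a nearest point to $U_n(0)$ on $\Gamma_{c_n}$, and $|\vartheta_n(0)|\le Cd_n(0)$. Set
\[
V_n(t)=\tau_{c_nt}\bar U_{c_n},\qquad Y_n=\frac{U_n-V_n}{d_n(0)} .
\]
Then $\|Y_n(0)\|=1$ and $Y_n(0)\perp\partial_x\bar U_{c_n}$. Integrating \eqref{phase} gives $\|Y_n(t)\|\le Ce^{\omega|t|}$. Since $U_n$ and $V_n$ solve \eqref{ode},
\[
Y_n'=M_0Y_n+B_n(t)Y_n,\qquad B_n=\int_0^1DN\big(V_n+s(U_n-V_n)\big)ds,
\]
and $B_n(t)\to DN(\bar U)$ in operator norm, locally uniformly in $t$. Each component of $Y_n$ solves a forward or backward heat equation whose source is bounded in $L^\infty_{loc}(L^2)$. Hence $Y_n$ is bounded in $L^\infty_{loc}(H^1)$, and $Y_n'$ in $L^\infty_{loc}(H^{-1})$. A subsequence converges in $C_{loc}(\R;X_0)$ to a solution of $Y'=MY$.

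For $U\in\cB$ the derivative $DP(U)$ is a bounded functional on $X$, depending continuously on $U$. As $P(U_n)=P(V_n)$, we get $DP(\bar U)Y\equiv0$. By Lemma \ref{linliou}, $Y(0)$ is parallel to $\partial_x\bar U$. But it is a unit vector orthogonal to $\partial_x\bar U$. This proves \eqref{three}.

\emph{Step 3.} The weight $E(t)=e^{-\omega\dist(t,\partial I)}$ satisfies $E(t+s)\le e^{\omega|s|}E(t)$. By \eqref{three}, a positive maximum of $d/E$ on $I$ can only be attained within distance $L$ of $\partial I$. Hence $d\le CE$. Integrating \eqref{phase} from the midpoint of $I$ gives $|\vartheta(t)-\theta-ct|\le CE(t)$ for some $\theta$, and the result follows from \eqref{phase}.
\end{proof}

\section{Uniqueness among entire solutions}\label{sliou}

In this section we consider entire solutions such that
\[
y(t):=\im Z(t)\ge0\qquad\text{for all }t\in\R .
\]
The main point is that $y$ solves a linear integral equation with a positive symmetric kernel.

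Let $f^e,f^o$ denote the even and odd parts of $f$ in $x$, and let $G(t,s)$, $s\le t$, be the propagator of $f_t=f_{xx}+W^ef$. It preserves parity, and on odd functions it is the Dirichlet propagator on $(0,\pi)$. Define
\[
K(t,s)=K(s,t)=\frac\kappa2\int_\T\sin x\ \varphi^e(t)\ G(t,s)\big[\sin x\ \psi^e(s)\big]\,dx\qquad\text{for }s\le t .
\]
This kernel is continuous, and positive by the strong maximum principle. It converges locally uniformly when the solutions converge as in Lemma \ref{apriori}(ii).

\begin{lemma}\label{kernel}
We have $K(t,s)\le Ce^{-\gamma|t-s|}$ and $y(t)=\int_\R K(t,s)y(s)\,ds$. In particular, either $y>0$ everywhere or $y\equiv0$. In the second case the solution is even and $Z(t)=\int_\R K(t,s)Z(s)\,ds$.
\end{lemma}

\begin{proof}
We have $W^o=\frac\kappa2y\sin x$, and
\begin{equation}\label{eo}
\psi^o_t=\psi^o_{xx}+W^e\psi^o+W^o\psi^e,\qquad\psi^e_t=\psi^e_{xx}+W^e\psi^e+W^o\psi^o .
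\end{equation}
Let $\psi_n$ solve the linear equation of $\psi$ with $\psi_n(-n)=1$. By the first equation in \eqref{eo}, $\psi_n^o\ge0$ on $(0,\pi)$, and $\psi_n^o=0$ if $y\equiv0$. By Lemma \ref{apriori}(iii), positive multiples of $\psi_n(t)$ converge to $\psi(t)$, so $\psi$ has the same properties. The second equation now gives $G(t,s)\psi^e(s)\le\psi^e(t)$. The same arguments apply to $\varphi$, with time reversed and $G$ replaced by its adjoint.

Let $f$ be odd with $|f|\le\psi^e(s)$. The positive solutions $G(t,s)[2\psi^e(s)+f]$ and $G(t,s)[2\psi^e(s)]$ agree at $x=0$. Lemma \ref{apriori}(iii), or the comparison principle if $t-s\le1$, yields
\begin{equation}\label{odd}
|G(t,s)f|\le Ce^{-\gamma(t-s)}G(t,s)\psi^e(s)\le Ce^{-\gamma(t-s)}\psi^e(t).
\end{equation}
Since $\int\varphi^e\psi^e=1-\int\varphi^o\psi^o\le1$, this proves the bound on $K$. Since $|\psi^o|\le\psi^e$, it also lets us send the initial time to $-\infty$ in Duhamel's formula. Thus
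\[
\psi^o(t)=\frac\kappa2\int_{-\infty}^ty(s)\,G(t,s)[\sin x\,\psi^e(s)]\,ds,\qquad
\varphi^o(t)=\frac\kappa2\int_t^\infty y(s)\,G(s,t)^*[\sin x\,\varphi^e(s)]\,ds .
\]
Inserting these in $y=\int(\varphi^e\psi^o+\varphi^o\psi^e)\sin x\,dx$ gives $y=Ky$.

If $y\equiv0$, the odd function $-\psi_x$ solves the first equation in \eqref{eo} with $Z$ in place of $y$, and $|\psi_x|\le C\psi$ by Lemma \ref{apriori}(i). So the two formulas above hold with $(-\psi_x,-\varphi_x,Z)$ in place of $(\psi^o,\varphi^o,y)$. Inserting them in $Z=-\int(\varphi\psi)_x\sin x\,dx$ gives $Z=KZ$.
\end{proof}

If $Kf_0=f_0$ for some positive function $f_0$, Schur's test gives
\begin{equation}\label{schur}
\iint K(t,s)f(t)f(s)\,dt\,ds\le\int f^2dt\qquad\text{for all }f\in C_c(\R).
\end{equation}
This property passes to limits of time translates.

\begin{lemma}\label{even}
If $y$ vanishes at some time and \eqref{schur} holds, then $U\equiv\bar U$ or $U\equiv\tau_\pi\bar U$.
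\end{lemma}

\begin{proof}
By Lemma \ref{kernel}, the solution is even, $Z$ is real, and $Z=KZ$.

\emph{Step 1: $Z$ does not change sign.} We adapt the cut-off argument of \cite{BCN}. Let $\chi(t)=(1-|t|/L)_+$. By the symmetry of $K$,
\[
\int\chi^2Z^2=\frac12\iint K(t,s)\big(\chi(t)^2+\chi(s)^2\big)Z(t)Z(s).
\]
Together with \eqref{schur} for $f=\chi|Z|$ and the bound $|Z|\le1$, this gives
\[
\iint K(t,s)\chi(t)\chi(s)\big(|Z(t)Z(s)|-Z(t)Z(s)\big)\le\frac12\iint K(t,s)\big(\chi(t)-\chi(s)\big)^2\le\frac CL .
\]
Letting $L\to\infty$, we find $Z(t)Z(s)\ge0$ for all $t,s$. After a translation by $\pi$, which does not change $K$, we may assume $Z\ge0$.

\emph{Step 2: $\inf Z>0$.} Otherwise some limit of time translates has $Z\ge0$ and $Z(0)=0$, hence $Z\equiv0$ by Lemma \ref{kernel}. By Lemma \ref{apriori}(iii) this limit is the incoherent solution, whose kernel is $\frac\kappa4e^{-|t-s|}$. Its integral in $s$ is $\kappa/2>1$, which contradicts \eqref{schur}.

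\emph{Step 3: comparison.} Let $q=\frac\kappa2\inf Z>0$. Let $\psi_n$ solve the linear equation of $\psi$ with $\psi_n(-n)=w_q$. The even function $b=\psi_n/w_q$ solves
\[
b_t=b_{xx}+2\frac{w_q'}{w_q}b_x+\Big(\mu(q)+\big(\tfrac\kappa2Z-q\big)\cos x\Big)b .
\]
So $b_x$ solves a linear parabolic equation on $(0,\pi)$, with zero initial and boundary data and with source $-(\frac\kappa2Z-q)\,b\sin x\le0$. Hence $b_x\le0$. Letting $n\to\infty$, we see that $\psi/w_q$ is nonincreasing on $(0,\pi)$. The same holds for $\varphi/w_q$, and therefore for $m/w_q^2$. Chebyshev's integral inequality gives $Z(t)\ge R(q)$ for all $t$. Thus $R(q)\le2q/\kappa$, which means $q\ge\bar q$.

With $q=\frac\kappa2\sup Z$ all these inequalities are reversed, and $q\le\bar q$. Hence $Z\equiv\bar r$, and Lemma \ref{apriori}(iii) gives $U\equiv\bar U$.
\end{proof}

The next lemma plays the role of Hopf's lemma at $t=+\infty$.

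\begin{lemma}\label{hopf}
Suppose that $y>0$ everywhere and $U(t)\to\bar U$ as $t\to+\infty$. Then $\liminf_{t\to+\infty}e^{\beta t}y(t)>0$ for every $\beta>0$.
\end{lemma}

\begin{proof}
The kernel of $\bar U$ has the form $\bar K(t-s)$ with $\bar K$ even, and $\int\bar K=1$ because $Z=KZ$. Therefore $\int\bar K(s)e^{-\beta s}ds>1$, and we can choose $L>0$ and $\lambda\in(0,1)$ with $\lambda\int_{-L}^L\bar K(s)e^{-\beta s}ds\ge1$. Since $K(t,t+s)\to\bar K(s)>0$ uniformly for $|s|\le L$, there is $t_0$ such that
\[
y(t)\ge\lambda\int_{-L}^L\bar K(s)\,y(t+s)\,ds\qquad\text{for }t\ge t_0 .
\]
The function $g(t)=\eps e^{-\beta t}$ satisfies the opposite inequality, and $g\le y$ on $[t_0-L,t_0]$ for small $\eps>0$. So the finite number $D=\sup_{t\ge t_0-L}(g-y)_+$ satisfies $D\le\lambda D$. Hence $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
The function $\theta\mapsto\inf_t\im(e^{-i\theta}Z(t))$ is continuous. It is nonnegative somewhere by hypothesis, and negative somewhere because $Z(0)\ne0$. After a translation we may therefore assume $\inf y=0$. If $y\equiv0$, then $Z$ is real and never vanishes, so \eqref{schur} holds by the choice $f_0=|Z|$. Lemma \ref{even} then concludes the proof.

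It remains to exclude the case $y>0$. In this case \eqref{schur} holds for the solution and for all limits of its time translates. Choose $t_n$ with $y(t_n)\to0$. By Lemma \ref{even}, a subsequence of $U(t_n+\cdot)$ converges locally uniformly to $\bar U$ or to $\tau_\pi\bar U$. The reflection $x\mapsto\pi-x$ preserves $y$, so we may assume that the limit is $\bar U$. By conservation, $P=0$.

Fix $\omega\in(0,\omega_\kappa)$, and take $\eps<\|\bar U-\tau_\pi\bar U\|$ as in Proposition \ref{local}. Let $I_n$ be the largest interval containing $t_n$ on which $\|U-\bar U\|\le\eps$. Then $\dist(t_n,\partial I_n)\to\infty$, and
\[
\|U(t)-\tau_{\theta_n}\bar U\|\le Ce^{-\omega\dist(t,\partial I_n)}\qquad\text{on }I_n
\]
for some $\theta_n$. Taking $t=t_n$ shows that $\theta_n\to0$ in $\T$. If $I_n=\R$, then $y$ is constant, which is impossible. So $I_n$ has a finite endpoint $s_n$. System \eqref{hc} is invariant under reversing time and exchanging $\varphi$ with $\psi$. Along a subsequence we may thus assume that $s_n$ is the left endpoint.

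A limit $\hat U$ of $U(s_n+\cdot)$ satisfies \eqref{schur}, and
\[
\|\hat U(0)-\bar U\|=\eps,\qquad\|\hat U(t)-\bar U\|\le Ce^{-\omega t}\quad\text{for }t\ge0 .
\]
The first relation and Lemma \ref{even} show that $\hat y>0$ everywhere. The second gives $\hat y(t)\le Ce^{-\omega t}$ for $t\ge0$. This contradicts Lemma \ref{hopf} with $\beta=\omega/2$.
\end{proof}

\section{The turnpike property and its optimality}\label{sturn}

We begin with a comparison estimate for minimizers. For a positive probability density $m$ with order parameter $Z$, let
\[
\cE(m)=\int_\T\frac{m_x^2}{2m}dx-\frac\kappa2|Z|^2,\qquad\rho(m)=\min_\theta\|m-\tau_\theta\bar m\|_{C^1}.
\]
Translate $m$ so that $Z\ge0$, and put $q=\kappa Z/2$. Rayleigh's principle for $\sqrt m$ gives $\cE(m)\ge2q^2/\kappa-2\mu(q)$, with equality if and only if $m=w_q^2$. By Proposition \ref{fourier}, the right side attains its minimum only at $\bar q$. So the minimizers of $\cE$ are exactly the translates of $\bar m$. For a pair $(m,j)$ with $m_t+j_x=0$, set
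\[
\cA(t_0,t_1)=\int_{t_0}^{t_1}\Big(\int_\T\frac{j^2}{2m}dx+\cE(m)-\cE(\bar m)\Big)dt .
\]

\begin{lemma}\label{comp}
In case (c) of Theorem \ref{turnpike}, if $1\le t_0$ and $t_0+3\le t_1\le T-1$, then
\[
\frac{t_1-t_0}2P^2\le\cA(t_0,t_1)\le C\Big(\rho(m(t_0))+\rho(m(t_1))+\frac1{t_1-t_0}\Big),
\]
where $C$ depends only on $\kappa$.
\end{lemma}

\begin{proof}
The first inequality follows from $P^2=(\int j)^2\le\int j^2/m$. For the second, write a control as $\alpha=(j+m_x)/m$. The constraint in \eqref{pot} becomes $m_t+j_x=0$, and the running cost becomes
\[
\int_\T\frac{j^2}{2m}dx+\cE(m)+\frac d{dt}\int_\T m\log m\,dx .
\]
Hence a minimizer also minimizes $\cA(t_0,t_1)$ among paths with the same densities at $t_0$ and $t_1$.

We build a competitor. In the first unit of time, interpolate linearly from $m(t_0)$ to the nearest translate of $\bar m$. In the last unit of time, do the reverse for $m(t_1)$. By Lemma \ref{apriori}(i), these pieces cost at most $C\rho(m(t_0))+C\rho(m(t_1))$. In between, translate $\bar m$ at a constant speed $\beta$, with $j=\beta m$ and $|\beta|\le\pi/(t_1-t_0-2)$. This costs at most $\pi^2/(2(t_1-t_0-2))$.
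\end{proof}

\begin{proof}[Proof of Theorem \ref{turnpike}]
Fix $\omega'\in(\omega,\omega_\kappa)$, and let $\eps$ be given by Proposition \ref{local} for $\omega'$.

\emph{Step 1.} We claim that there are $L\ge1$ and $\eps_0>0$, independent of $T$ and of the solution, such that $\dist(U(t),\Gamma)\le\eps$ on $[L,T-L]$. Otherwise, in one of the three cases, there are solutions $U_n$ on $(0,T_n)$ and times $t_n\in[n,T_n-n]$ with $\dist(U_n(t_n),\Gamma)>\eps$. In case (b) they satisfy the hypothesis with $\eps_0=1/n$. A subsequence of $U_n(t_n+\cdot)$ converges to an entire solution $U$ with $U(0)\notin\Gamma$. We show that this is impossible.

In case (a), it contradicts Theorem \ref{liouville}.

In case (b), the limit has $m(t,x)=\bar m(x-\vartheta(t))$, where $\vartheta=\arg Z$ is smooth. The first equation in \eqref{euler} gives $v=\vartheta'+J(t)/\bar m(x-\vartheta)$. The right side of the second equation depends only on $m(t)$, and vanishes for translates of $\bar m$. Therefore
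\[
\vartheta''+\frac{J'}{\bar m}+\frac{J^2}2\Big(\frac1{\bar m^2}\Big)_x=0 .
\]
Taking the odd part in $x$ gives $J=0$, and then $\int v=0$ gives $\vartheta'=0$. So $v=0$, both $\varphi$ and $\psi$ are proportional to $\sqrt m$, and $U(0)\in\Gamma$.

In case (c), Lemma \ref{comp} gives $\cA(1,T_n-1)\le C$. Hence there are times $s_n\in[1,n/2]$ and $s_n'\in[T_n-n/2,T_n-1]$ at which $\cE(m_n)-\cE(\bar m)\le C/n$. By compactness of $\cB$, $\rho(m_n)\to0$ at these times. Lemma \ref{comp} now gives $\cA(s_n,s_n')\to0$. So the limit has $j=0$, and its density is a translate of $\bar m$. Again $U(0)\in\Gamma$.

\emph{Step 2.} If $T\le9L$, the theorem holds with $c=0$ by Lemma \ref{apriori}(i). Otherwise we apply Proposition \ref{local} on $[L,T-L]$, and Lemma \ref{apriori}(i) on the rest of $[1,T-1]$. This gives $\theta$ and $c$, with $P_c=P$, such that
\[
\|U(t)-\tau_{\theta+ct}\bar U_c\|\le C\big(e^{-\omega't}+e^{-\omega'(T-t)}\big)\qquad\text{on }[1,T-1].
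\]
Both states lie in $\cB$, which is bounded in every Sobolev space. By interpolation, the same bound holds in $C^{k+1}$ with $\omega$ in place of $\omega'$. This proves \eqref{main}, and $c=0$ if $P=0$.

\emph{Step 3.} In case (a), the phase $\vartheta$ stays in an interval of length $\pi$. Integrating \eqref{phase} over $[L,T-L]$ gives $|c|(T-2L)\le\pi+C$. In case (c), we use Lemma \ref{comp} on $[T/3,2T/3]$, together with \eqref{main} for $k=1$ and $|c|\le C|P_c|$. This gives $c^2T\le C(|c|+1/T)$. In both cases $|c|\le C/T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) The operator $M$ is a bounded perturbation of the self-adjoint operator $M_0$, and it has compact resolvent. By \eqref{lin}, the square of any eigenvalue of $M$ is an eigenvalue of $S$. Conversely, if $Sf=\omega_\kappa^2f$ with $f\neq0$, then $\sigma=A^{-1/2}f$ and $\eta=-\omega_\kappa A^{-1}\sigma$ define $Y_1\in X_0$ with $MY_1=-\omega_\kappa Y_1$.

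Choose $\beta\in(\omega_\kappa,2\omega_\kappa)$ such that $\beta^2$ is not an eigenvalue of $S$. Since $\|(\lambda-M_0)^{-1}\|\le1/|\im\lambda|$, the resolvent of $M$ is bounded on the line $\re\lambda=-\beta$. By Plancherel's theorem, the equation $Y'-MY=F$ on $\R$ has a linear solution operator $Y=\mathcal GF$ with
\[
\|Y\|_*:=\|e^{\beta t}Y\|_{L^2(\R;X_0)}+\|e^{\beta t}Y\|_{L^\infty(\R;X_0)}\le C\|e^{\beta t}F\|_{L^2(\R;X_0)} .
\]
The $L^\infty$ bound follows from the $L^2$ bound by Duhamel's formula on unit time intervals.

Let $Q(Y)=N(\bar U+Y)-N(\bar U)-DN(\bar U)Y$, which vanishes to second order at $0$. As $\beta<2\omega_\kappa$, for small $\eps>0$ the map
\[
Y\mapsto\mathcal G\big[\mathbf 1_{t>0}\,Q(\eps e^{-\omega_\kappa t}Y_1+Y)\big]
\]
is a contraction of the ball $\|Y\|_*\le\eps$. Its fixed point gives a solution of \eqref{ode} for $t>0$, of the form
\[
U(t)=\bar U+\eps e^{-\omega_\kappa t}Y_1+O(e^{-\beta t}).
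\]
By parabolic regularity $U(t)\to\bar U$ smoothly. So its components are positive for large $t$, and $P=0$. The tangent $\partial_x\bar U$ to $\Gamma$ lies in $\ker M$, so it is not parallel to $Y_1$. Hence $\dist(U(t),\Gamma)\ge C^{-1}e^{-\omega_\kappa t}$ for large $t$. Since $U$ is a locally Lipschitz function of $(u_x,m)$, a shift in time gives the claim.

(ii) Take the rotating wave $\bar m_c(x-ct)$ with $c=\eps/T$, where $\eps>0$ is small and fixed. It satisfies $m\le2\bar m$ and $\re Z\ge\bar r/2$ on $(0,T)$. Its momentum is at least $1/(CT)$, while translates of $(\bar u,\bar m)$ have zero momentum.

(iii) Let $\mathcal X$ be the space of continuous, real, even, $2\pi$-periodic functions of $s$. For $z\in\mathcal X$ and $\nu>0$, let $f(s,x)>0$ be the principal eigenfunction, $2\pi$-periodic in $s$, of
\[
\nu f_s=f_{xx}+\tfrac\kappa2z(s)f\cos x-\mu f .
\]
It is even in $x$. The eigenvalue is simple, so the normalized $f$ depends smoothly on $(z,\nu)$ in $H^1_sL^2_x\cap L^2_sH^2_x\subset C_sL^2_x$. Define $F(z,\nu)\in\mathcal X$ by
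\[
F(z,\nu)(s)=\frac{\int f(s,x)f(-s,x)\cos x\,dx}{\int f(s,x)f(-s,x)\,dx}.
\]
If $z=F(z,\nu)$, then $\psi=e^{\mu t}f(\nu t,x)$ and $\varphi=e^{-\mu t}f(-\nu t,x)$, suitably normalized, solve \eqref{hc} with $Z(t)=z(\nu t)$.

We have $F(0,\nu)=0$. To first order in $z$, $f=1+b(s)\cos x$ with $\nu b'+b=\frac\kappa2z$, so
\[
D_zF(0,\nu)\cos ns=\frac{\kappa/2}{1+\nu^2n^2}\cos ns .
\]
This operator is compact. At $\nu^2=\kappa/2-1$ it has the simple eigenvalue $1$, with eigenfunction $\cos s$, and this eigenvalue has nonzero derivative in $\nu$. The theorem on bifurcation from a simple eigenvalue \cite{CR} gives fixed points $z=\eps\cos s+o(\eps)$ for small $\eps$, with $\nu$ depending on $\eps$.
\end{proof}

\section{Global stability of the incoherent solution}\label{ssub}

We differentiate the entropy twice in time, as in \cite{GS,Co}. Without its quadratic term, inequality \eqref{gamma2} below was used in \cite{Ho} for stationary solutions.

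\begin{proof}[Proof of Theorem \ref{sub}]
Let $H=\int m\log(2\pi m)$ and $I=\int m_x^2/m$. By \eqref{euler}, $H'=\int vm_x$. Using \eqref{euler} again, and $2\int W_xm_x=2\int Wm=\kappa|Z|^2$, we get
\[
H''=\int_\T mv_x^2+\int_\T m\,(\log m)_{xx}^2-\kappa|Z|^2 .
\]
Put $w=\sqrt m$, so that $I=4\int w_x^2$. An integration by parts gives $\int w_{xx}w_x^2/w=\frac13\int w_x^4/w^2$. By the Wirtinger and Cauchy--Schwarz inequalities,
\begin{equation}\label{gamma2}
\int_\T m\,(\log m)_{xx}^2=4\int_\T w_{xx}^2+\frac43\int_\T\frac{w_x^4}{w^2}\ge I+\frac{I^2}{12}.
\end{equation}
Since $R(q)\le q$, Rayleigh's principle gives $q|Z|-I/4\le\mu(q)\le q^2/2$. Taking $q=|Z|$, we find $|Z|^2\le I/2$. The logarithmic Sobolev inequality on the circle \cite{We} states that $I\ge2H$. For $\kappa\le2$ we conclude that
\[
H''\ge(2-\kappa)H+\tfrac13H^2 .
\]
The function $h$ solves $h''=(2-\kappa)h+\frac13h^2$. So $\bar h(t)=h(t-\eps)+h(T-\eps-t)$ satisfies $\bar h''\le(2-\kappa)\bar h+\frac13\bar h^2$ on $(\eps,T-\eps)$, and it tends to $+\infty$ at both ends. At a positive maximum of $H-\bar h$ we would have $(H-\bar h)''>0$. Hence $H\le\bar h$, and we let $\eps\to0$. For an entire solution the estimate gives $H\equiv0$, and then $u_x\equiv0$ by \eqref{euler}.
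\end{proof}

\appendix
\section{Some a priori estimates}

\begin{proof}[Proof of Lemma \ref{apriori}]
Let $|V|\le\kappa/2$. By comparison, the propagator of $f_t=f_{xx}+Vf$ over a time $s$ has a kernel that lies between $e^{-\kappa s/2}$ and $e^{\kappa s/2}$ times the heat kernel of $\T$. For $s\in[\frac14,1]$ it therefore lies between two positive constants that depend only on $\kappa$.

(i) Propagating from time $t-\frac34$, we find $C^{-1}\le\psi/\int\psi(t)\le C$ on $[t-\frac12,t]\times\T$. All $x$-derivatives of $W$ are bounded by $\kappa/2$, so interior parabolic estimates give $\|U^2(t)\|_{C^k}\le C_k$ for every $k$. The same holds for $U^1$, by reversing time. Let $\cB$ be the set of pairs of probability densities that satisfy all these bounds.

(ii) By (i) and \eqref{ode}, all derivatives of the states in $t$ and $x$ are locally bounded. The logarithmic derivatives of $\int\varphi$ and $\int\psi$ are smooth functions of the state, bounded by $\kappa/2$. The Arzel\`a--Ascoli theorem applies.

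(iii) We use Birkhoff's theorem \cite{Bi}. An integral operator whose kernel lies between two positive constants maps the positive functions into a set of finite diameter for the projective metric $\osc\log(f/g)$, and it is a strict contraction for this metric. The diameter and the contraction factor are bounded in terms of the ratio of the two constants. We apply this on successive time intervals of length in $[\frac12,1]$.
\end{proof}

\end{document}
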